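\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{A short proof of the Erd\H{o}s--Rothschild theorem for $k$-chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(r,k)$-colouring of a family $\mc F\subseteq 2^{[n]}$ assigns one of $r$ colours to each of its sets so that no chain of $k$ sets is monochromatic. Das, Glebov, Sudakov and Tran proved that the largest $k$-chain-free families are the only ones with the maximum number of $(2,k)$-colourings when $n\ge Ck^4\log k$, and of $(3,2)$-colourings when $n$ is large. We give a single short proof of both theorems, based on the inequalities of Harris and H\"older. The proof needs only $n\ge k+C$, and it applies to three colours for every $k$, which answers a question of the same authors.
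\end{abstract}

\section{Introduction}

How large can a family of subsets of $[n]$ be if it contains no \emph{$k$-chain} $F_1\subsetneq F_2\subsetneq\dots\subsetneq F_k$? For $k=2$, Sperner's Theorem~\cite{Spe28} says that the answer is $\binom{n}{\floor{n/2}}$, and that only $\binom{[n]}{\floor{n/2}}$ and $\binom{[n]}{\ceil{n/2}}$ attain it. Erd\H{o}s~\cite{Erd45} showed that in general the answer is
\[
m_{k-1}=\sum_{i=\floor{(n-k+2)/2}}^{\floor{(n+k-2)/2}}\binom ni ,
\]
the total size of the $k-1$ middle levels of the Boolean lattice. This paper is about the coloured form of these theorems. We recall its background first, and then state what we prove.

\subsection{Erd\H{o}s--Rothschild problems}

Any colouring of a structure with no forbidden configuration is free of monochromatic forbidden configurations. An Erd\H{o}s--Rothschild problem asks whether some larger structure has more such colourings than the extremal one. The original instance~\cite{Erd74}, on triangles in two-edge-coloured graphs, was solved by Yuster~\cite{Yus96}. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} proved that, for any forbidden clique, large Tur\'an graphs are optimal for two and three colours but not for more. In extremal set theory, the problem for intersecting families was studied by Hoppen, Kohayakawa and Lefmann~\cite{HKL12} and by Clemens, Das and Tran~\cite{CDT18}.

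The problem for chains was taken up by Das, Glebov, Sudakov and Tran~\cite{DGST19}. They call an $r$-colouring of the sets of $\mc F\subseteq 2^{[n]}$ an \emph{$(r,k)$-colouring} if each colour class is $k$-chain-free. Their main results are the following.

\begin{theorem}[Das--Glebov--Sudakov--Tran~\cite{DGST19}]\label{thm:DGST}
There are absolute constants $C_0$ and $n_0$ for which the following hold.
\begin{itemize}
\item[\rm (a)] If $k\ge2$ and $n\ge C_0k^4\log k$, then no $\mc F\subseteq2^{[n]}$ has more than $2^{m_{k-1}}$ $(2,k)$-colourings, and this number is attained exactly by the $k$-chain-free families of maximum size.
\item[\rm (b)] If $n\ge n_0$, then no $\mc F\subseteq 2^{[n]}$ has more than $3^{\binom n{\floor{n/2}}}$ $(3,2)$-colourings, and this number is attained exactly by $\binom{[n]}{\floor{n/2}}$ and $\binom{[n]}{\ceil{n/2}}$.
\end{itemize}
\end{theorem}

The two parts have separate proofs in~\cite{DGST19}, and we know of no others. For (a), a four-stage procedure splits $\mc F$ into $5(k-1)$ pieces, whose sizes are then estimated with a weighted supersaturation lemma. For (b), a different decomposition is combined with random sampling and a supersaturation theorem of Kleitman. Hypergraph containers apply to any fixed $r$ and $k$ (see~\cite{DGST19}, and Spink and Tiba~\cite{ST19} for more general coloured chains), but the resulting bounds have an error of $o\big(\binom n{\floor{n/2}}\big)$ in the exponent and so do not give exact results.

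\subsection{Our results}

We give a short proof of the following statement.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an absolute constant $C$ such that, for $r\in\{2,3\}$, $k\ge2$ and $n\ge k+C$, every family $\mc F\subseteq 2^{[n]}$ has at most $r^{m_{k-1}}$ $(r,k)$-colourings. Equality holds precisely when $\mc F$ is a $k$-chain-free family of maximum size.
\end{restatable}

The case $r=2$ contains Theorem~\ref{thm:DGST}(a), since $(C+1)k^4\log k\ge k+C$. The case $(r,k)=(3,2)$ is Theorem~\ref{thm:DGST}(b), by the equality case of Sperner's Theorem. The case $r=3$, $k\ge3$ answers Question~5.2 of~\cite{DGST19}.

The proof uses no decomposition of $\mc F$ and no supersaturation. It has two steps. First, the classes of a random colouring are negatively correlated, so it is enough to study one of them. Second, if $\mc F$ has $m_{k-1}+t$ sets, then one class is $k$-chain-free with probability at most about $(1-1/r)^t$. We prove this by exposing the class one level at a time. Thus each set beyond the first $m_{k-1}$ multiplies our bound on the number of colourings by about $r(1-1/r)^r$, which is $1/2$ for $r=2$ and $8/9$ for $r=3$.

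Several ingredients come from earlier work. The first step is an instance of the negative association of balls in bins (see~\cite{DR98}). The second is closest to Kahn's entropy bound on the number of antichains in a graded poset~\cite{Kah02}, refined by Park, Sarantis and Tetali~\cite{PST25}, which also proceeds by induction on the levels. We follow Lubetzky and Zhao~\cite{LZ15} in using the generalised H\"older inequality in place of entropy. Random maximal chains go back to Lubell~\cite{Lub66}, and the idea of capping the weights of the outer levels is taken from~\cite{DGST19}. What we add is the reduction of the exact problem to a one-colour estimate, and the potential in~\eqref{eq:potential}, which keeps all errors proportional to $t$.

\subsection{Organisation and notation}

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} some remarks on its limits.

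\emph{Level $i$} is the family $\binom{[n]}i$. We write $F\lessdot G$ if $F\subset G$ and $\card G=\card F+1$. The indicator function of a family $\mc I$ is $1_{\mc I}$, and $x_+=\max\{x,0\}$. Logarithms are binary. We shall use two standard inequalities, of which the second is the generalised H\"older inequality.

\begin{theorem}[Harris~\cite{Har60}]\label{thm:harris}
Let $\mc I$ be a random subset of a finite set, with elements included independently. If $f$ is a decreasing and $g$ an increasing real function on subsets, then $\bE[f(\mc I)g(\mc I)]\le\bE[f(\mc I)]\,\bE[g(\mc I)]$.
\end{theorem}

\begin{theorem}[Finner~\cite{Fin92}]\label{thm:finner}
Let $(\xi_v)_{v\in V}$ be finitely many independent $\{0,1\}$-valued random variables, and let $V_1,\dots,V_s\subseteq V$ cover each element of $V$ exactly $b\ge1$ times. If each $f_j$ is a non-negative function of $(\xi_v)_{v\in V_j}$, then $\bE\big[\prod_j f_j\big]\le\prod_j\bE\big[f_j^{\,b}\big]^{1/b}$.
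\end{theorem}

\section{Two- and three-colourings without monochromatic \texorpdfstring{$k$}{k}-chains}\label{sec:proof}

Our goal in this section is Theorem~\ref{thm:main}.

\mainthm*

We derive it from an estimate that involves no colours.

\begin{prop}\label{prop:random}
For all $q,\eps>0$ with $q+2\eps<1$ there is $C=C(q,\eps)$ with the following property. Let $k\ge2$ and $n\ge k+C$, and let $\mc F\subseteq2^{[n]}$ have $m_{k-1}+t$ sets, where $t\ge0$. If $\mc I$ is obtained from $\mc F$ by deleting each set independently with probability $q$, then
\[
\bP(\mc I\text{ is $k$-chain-free})\le(q+2\eps)^t .
\]
\end{prop}

The base cannot be taken below $q$: if $\mc F$ contains the $k-1$ middle levels, then with probability $q^t$ all its other sets are deleted. We deduce the theorem in Subsection~\ref{subsec:counting} and prove the proposition in Subsection~\ref{subsec:random}, leaving one numerical lemma to Subsection~\ref{subsec:lemma}.

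\subsection{Counting the colourings}\label{subsec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\card{\mc F}\le m_{k-1}$, then $\mc F$ has at most $r^{m_{k-1}}$ colourings in all. It has exactly $r^{m_{k-1}}$ $(r,k)$-colourings if and only if $\card{\mc F}=m_{k-1}$ and every colouring is valid, that is, if and only if it is a $k$-chain-free family of maximum size. So let $\card{\mc F}=m_{k-1}+t$ with $t\ge1$. We show that $\mc F$ has fewer than $r^{m_{k-1}}$ $(r,k)$-colourings.

Colour $\mc F$ uniformly at random. Let $\mc I_j$ be the class of colour $j$, and $E_j$ the event that $\mc I_j$ is $k$-chain-free. For $2\le j\le r$ and $\mc J\subseteq\mc F$, put
\[
g(\mc J)=\bP(E_1\cap\dots\cap E_{j-1}\mid\mc I_j=\mc J).
\]
We can sample from this conditional distribution by colouring all of $\mc F$ uniformly with the colours other than $j$, and then recolouring $\mc J$ with colour $j$. Enlarging $\mc J$ only shrinks the other classes, so $g$ is increasing. As $E_j$ is decreasing in $\mc I_j$, Theorem~\ref{thm:harris} gives
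\[
\bP(E_1\cap\dots\cap E_j)=\bE\big[1_{E_j}\,g(\mc I_j)\big]\le\bP(E_j)\,\bP(E_1\cap\dots\cap E_{j-1}).
\]
It follows that $\bP(E_1\cap\dots\cap E_r)\le\bP(E_1)^r$. Apply Proposition~\ref{prop:random} to $\mc I_1$, with $q=1-1/r$ and $\eps=0.01$. The number of $(r,k)$-colourings is then at most
\[
r^{m_{k-1}+t}(q+2\eps)^{rt}=r^{m_{k-1}}\Big(r\big(1.02-\tfrac1r\big)^r\Big)^t\le 0.98^t\,r^{m_{k-1}}
\]
for both $r=2$ and $r=3$.
\end{proof}

\subsection{Finding a chain in a random subfamily}\label{subsec:random}

\subsubsection{An overview}

We expose $\mc I$ from the bottom level upwards. At each set $F$ we forecast the length of a chain in $\mc I$ by adding two terms: the length of the longest chain already found below $F$, and the expected number of sets of $\mc F$ on a random path from $F$ up to $[n]$. We then record by how much the forecast exceeds $k-1$. Suitably normalised, this surplus starts at $t$ or more, and it has to disappear if $\mc I$ is to be $k$-chain-free.

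The forecast counts every set of $\mc F$ on the path, although each may be deleted. This optimism is justified because a set $G$ can extend a chain through any of its subsets in the level below. If $u$ of these could lengthen the longest chain below $G$, then $G$ gains nothing only when all $u$ are deleted, which has probability $q^u$. H\"older's inequality combines these local estimates, and shows that losing one unit of surplus costs a factor of about $q$.

\subsubsection{The detailed argument}

Let $\ell=\floor{(n-k+2)/2}$ and $M=\binom n\ell$. The $k-1$ middle levels have at least $M$ sets each, and all other levels have at most $M$. For $0\le i\le n$, define
\[
a_i=\min\Big\{1,\frac1M\binom ni\Big\}
\qquad\text{and}\qquad
\rho_i=q+\eps+\frac{\eps}{i+1}.
\]
Thus $1>q+2\eps=\rho_0>\rho_1>\dots>\rho_n>q+\eps$. The size of $C$ matters only in the next lemma.

\begin{lemma}\label{lem:numerical}
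If $C=C(q,\eps)$ is large enough, then for all $0\le i<n$, $0\le u\le i+1$ and $0\le\tau\le1$,
\[
q^u+(1-q^u)\,\rho_{i+1}^{\,\tau(i+1)/a_i}\le\rho_i^{\,\tau u}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Give each $F\subseteq[n]$ the weight $w(F)=a_{\card F}1_{\mc F}(F)$. Let $\beta(F)$ be the expected total weight of a uniformly random chain $F\lessdot\dots\lessdot[n]$, including both ends. Let $h(F)$ be the largest number of sets in a chain in $\mc I$ consisting of proper subsets of $F$. Then $\beta([n])=w([n])$ and $h(\emptyset)=0$, while for $F\neq[n]$ and $G\ne\emptyset$,
\begin{equation}\label{eq:recursions}
\beta(F)=w(F)+\frac1{n-\card F}\sum_{F'\gtrdot F}\beta(F'),
\qquad
h(G)=\max_{G'\lessdot G}\big(h(G')+1_{\mc I}(G')\big).
\end{equation}
Define the surplus of a set and of a level by
\begin{equation}\label{eq:potential}
X(F)=\big(h(F)+\beta(F)-(k-1)\big)_+,
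\qquad
S_i=\frac{M}{\binom ni}\sum_{\card F=i}X(F).
\end{equation}
Write $\bE_i$ and $\bP_i$ for expectation and probability conditioned on the part of $\mc I$ in levels $0,\dots,i-1$. This part determines $h$ on level $i$, and hence determines $S_i$.

We first examine the two ends. A random maximal chain meets $F$ with probability $\binom n{\card F}^{-1}$, so
\[
M\beta(\emptyset)=\sum_{F\in\mc F}\min\Bigg\{1,\frac M{\binom n{\card F}}\Bigg\}
\ge\card{\mc F}-\sum_{i=0}^n\left(\binom ni-M\right)_+=t+(k-1)M .
\]
Hence $S_0\ge t$. At the top, we have
\begin{equation}\label{eq:top}
\bP_n(\mc I\text{ is $k$-chain-free})\le\rho_n^{S_n}.
\end{equation}
Indeed, if $h([n])\ge k$, then the left-hand side is $0$. If $h([n])=k-1$ and $[n]\in\mc F$, then it is $q$, and $S_n=Ma_n=1$. In all other cases $S_n=0$.

It now suffices to prove that
\begin{equation}\label{eq:step}
\bE_i\big[\rho_{i+1}^{S_{i+1}}\big]\le\rho_i^{S_i}\qquad\text{for }0\le i<n,
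\end{equation}
since then $\bP(\mc I\text{ is $k$-chain-free})\le\bE\big[\rho_n^{S_n}\big]\le\rho_0^{S_0}\le(q+2\eps)^t$.

Fix $i$, and put $d=i+1$ and $\lambda=M/\binom ni$. Then $\lambda a_i\le1$, and
\[
S_i=\lambda\sum_{\card F=i}X(F),\qquad S_{i+1}=\frac{\lambda d}{n-i}\sum_{\card G=d}X(G).
\]
For $F\lessdot G$ with $\card F=i$, let $Y(F,G)=\big(h(F)+w(F)+\beta(G)-(k-1)\big)_+$. By~\eqref{eq:recursions} and the convexity of $x\mapsto x_+$,
\begin{equation}\label{eq:convex}
X(F)\le\frac1{n-i}\sum_{G\gtrdot F}Y(F,G).
\end{equation}

\begin{claim}\label{clm:local}
Every $G$ in level $d$ satisfies $\bE_i\big[\rho_{i+1}^{\lambda dX(G)}\big]\le\rho_i^{\lambda\sum_{F\lessdot G}Y(F,G)}$.
\end{claim}

\begin{proof}
Let $h^*=\max_{F\lessdot G}h(F)$. Call a set $F\lessdot G$ \emph{critical} if $F\in\mc F$ and $h(F)=h^*$, and let $u\le d$ be the number of critical sets. Put
\[
x=h^*+\beta(G)-(k-1),\qquad\delta=(x+1)_+-x_+\in[0,1],\qquad\tau=\lambda a_i\delta\in[0,1].
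\]
All these quantities are fixed by the conditioning.

If $F$ is critical, then $Y(F,G)=(x+a_i)_+\le x_++a_i\delta$ by convexity. If it is not, then either $w(F)=0$ or $h(F)\le h^*-1$, so $h(F)+w(F)\le h^*$ and $Y(F,G)\le x_+$. Therefore
\[
\lambda\sum_{F\lessdot G}Y(F,G)\le\lambda dx_++\tau u .
\]
By~\eqref{eq:recursions}, $h(G)=h^*$ if all the critical sets are deleted, and $h(G)=h^*+1$ otherwise. So $X(G)$ equals $x_+$ with conditional probability $q^u$, and $x_++\delta$ otherwise. Since $\lambda\delta=\tau/a_i$, Lemma~\ref{lem:numerical} and $\rho_{i+1}<\rho_i$ give
\[
\bE_i\big[\rho_{i+1}^{\lambda dX(G)}\big]
=\rho_{i+1}^{\lambda dx_+}\Big(q^u+(1-q^u)\rho_{i+1}^{\,\tau d/a_i}\Big)
\le\rho_i^{\lambda dx_++\tau u}.
\]
As $\rho_i<1$, the claim follows from the last two displays.
\end{proof}

Under the conditioning, $X(G)$ depends only on the variables $1_{\mc I}(F)$ with $F\lessdot G$. These variables are independent, and each $F$ in level $i$ lies below exactly $n-i$ sets $G$ of level $d$. Applying Theorem~\ref{thm:finner} with $b=n-i$, then Claim~\ref{clm:local}, and then~\eqref{eq:convex}, we obtain
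\[
\bE_i\big[\rho_{i+1}^{S_{i+1}}\big]
\le\prod_{\card G=d}\bE_i\big[\rho_{i+1}^{\lambda dX(G)}\big]^{1/(n-i)}
\le\rho_i^{\frac\lambda{n-i}\sum_{\card F=i}\sum_{G\gtrdot F}Y(F,G)}
\le\rho_i^{S_i}.
\]
This is~\eqref{eq:step}.
\end{proof}

\subsection{Proof of the numerical lemma}\label{subsec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:numerical}]
Write $d=i+1$ and $z=\rho_{i+1}^{d/a_i}\in(0,1)$. The functions $y\mapsto y^\tau$ and $y\mapsto y^{u/d}$ are concave, so
\[
q^u+(1-q^u)z^\tau\le\big(q^u+(1-q^u)z\big)^\tau=\big(z+(1-z)q^u\big)^\tau\le\big(z+(1-z)q^d\big)^{\tau u/d}.
\]
It is thus enough to check that $q^d+z\le\rho_i^d$. Choose a positive integer $D=D(q,\eps)$ such that $\frac\eps{j+1}(q+\eps)^j\ge q^j$ for all $j>D$. Then choose $C\ge2D$ with $(q+2\eps)^{C/2}\le\eps^D$.

If $d>D$, then $z\le\rho_{i+1}^d$ and $\rho_i-\rho_{i+1}=\frac{\eps}{d(d+1)}$ give
\[
\rho_i^d-z\ge d(\rho_i-\rho_{i+1})\rho_{i+1}^{d-1}\ge\frac\eps{d+1}(q+\eps)^d\ge q^d .
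\]
If $d\le D$, then $d\le\ell\le n/2$, because $n-k\ge2D$ and $k\ge2$. Hence $M\ge\binom nd$, and
\[
\frac d{a_i}\ge\frac{d\binom nd}{\binom n{d-1}}=n-d+1\ge\frac C2 .
\]
So $z\le(q+2\eps)^{C/2}\le\eps^d$, and $q^d+z\le(q+\eps)^d\le\rho_i^d$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the largest $k$-chain-free families are the only maximisers of the number of $(2,k)$- and $(3,k)$-colourings once $n-k$ exceeds an absolute constant. Some restriction on $n-k$ is necessary. If $k=n+1\ge3$, then $m_{k-1}=2^n-1$, and the full lattice has more than $2^{m_{k-1}}$ $(2,k)$-colourings. Indeed, all $2^{2^n-1}$ colourings that give $\emptyset$ and $[n]$ different colours are valid, and so is the one in which these are the only two red sets. We have not tried to optimise $C$.

The argument stops at three colours, since $r(1-1/r)^r>1$ for $r\ge4$. The theorem itself also fails there: as observed in~\cite{DGST19}, for odd $n$ the union of the two middle levels has more $(4,2)$-colourings than a largest antichain. Our method does not decide whether the middle level is optimal for $(4,2)$-colourings when $n$ is even, which is Question~5.1 of~\cite{DGST19}.

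Finally, Das, Glebov, Sudakov and Tran asked for general conditions under which the extremal structures of a problem also solve its two- and three-colour versions. Subsection~\ref{subsec:counting} supplies one, as it uses only that being $k$-chain-free is preserved by taking subfamilies. Consider any such hereditary property, and let $m$ be the largest size of a structure that has it. Suppose that, for every $t\ge1$ and every structure of size $m+t$, keeping each element independently with probability $1/r$ produces a structure with the property with probability less than $r^{-t/r}$. Then the extremal structures are the only maximisers for $r$ colours.

\end{document}
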